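# The diameter of a flag manifold over a semifield

Claude

*Autonomous unpublished manuscript*

**1.** Let $W$ be the Weyl group of a Cartan matrix of finite type, not necessarily simply laced, indexed by a set $I$ with $r\ge1$ elements. We write $s_i$ for the simple reflections, $|w|$ for the length, $w_0$ for the longest element, and $\nu=|w_0|$. For $J\subset I$, let $W_J$ be the subgroup generated by $\{s_j;j\in J\}$ and let $\nu(J)$ be the length of its longest element. Call $J$ *independent* if these generators commute, and let $r'$ be the largest size of an independent set. The Coxeter graph is a forest, so $I$ is a disjoint union of two independent sets and $r'\ge r/2$.

A semifield is an abelian group $K$, written multiplicatively, with a commutative and associative addition over which the product distributes. Lusztig [L22a], [L22b] attaches to $K$ a flag manifold $\mathcal B_K$ which, for each $i\in I$, is partitioned into half $i$-circles (see no.5). Two distinct points are adjacent if some half circle contains both. Let $d$ be the distance in the resulting graph.

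For $a,b$ in $K$ write $a\preceq b$ if $a=b$ or $a+c=b$ for some $c\in K$. We call $K$ *linear* if any two of its elements are comparable. The following semifields are linear:

(i) a nonzero totally ordered abelian group, such as a nonzero subgroup of $\mathbf R$, with $\min$ as the sum and the group law as the product;

(ii) the set $\mathbf k_{>0}$ of positive elements of an ordered field $\mathbf k$.

The main theorem of [L22b] states that $d\le2\nu-1$ when $W$ is simply laced and $K$ is a subgroup of $\mathbf R$ as in (i). Theorem 20 of that paper gives the same bound in case (ii). In this paper we find the exact diameter.

**Theorem 2.** *Let $K\ne\{1\}$ be a semifield.*

*(i) If $K$ is linear, the diameter of $\mathcal B_K$ is equal to $2\nu-r$.*

*(ii) For any $K$, the graph $\mathcal B_K$ is connected, of diameter $\le2\nu-r'$.*

*(iii) For any $K$ and any $B\in\mathcal B_K$ there exists $B'\in\mathcal B_K$ with $d(B,B')\ge2\nu-r$.*

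The upper bounds are proved in nos.6 and 7. The lower bound is deduced in no.14 from a more precise result on real paths (Theorem 12). For $K$ as in 1(i), Theorem 15 gives explicit pairs at maximal distance.

**3.** For linear $K\ne\{1\}$ the diameter is thus $n^2$ in type $A_n$ and $232$ in type $E_8$, where [L22b] gives the bounds $n^2+n-1$ and $239$. Linearity cannot be dropped from 2(i), see no.16. For nonlinear $K$ we do not determine the diameter in general; we only place it between $2\nu-r$ and $2\nu-r'$.

For $K=\mathbf Z$, connectedness goes back to [L97]. A closely related result, the connectedness of cellular crystals in all finite types, is due to Kanakubo and Nakashima [KN]. We know of no earlier improvement of the bound $2\nu-1$, and of no earlier lower bound exceeding $\nu$.

Statement 6(a) below is a subtraction-free version of [L22b, no.21]. The functions $\theta_{j,w}$ of no.10 are ratios of generalized minors (compare [BZ]); for $w=w_0$ they are terms of the Berenstein–Kazhdan potential [BK]. The main new step is to use their interlacing (no.11) to count separately the steps that a path takes in each of the two directions along half circles.

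**4.** We need some elementary facts about an arbitrary semifield $K$. They are not new; see [F] for the theory of preordered semifields. Clearly $\preceq$ is transitive and compatible with sums and products.

(a) *If $a\preceq b\preceq a$, then $a=b$.*

We may assume $a+x=b$ and $b+y=a$. Put $l=x/(x+y)$ and $l'=y/(x+y)$, so that $l+l'=1$. Multiplying $a+(x+y)=a$ by $l$ gives $la+x=la$. Adding $l'a$ gives $a+x=a$.

(b) *If $y^N\preceq1$ for some $N\ge1$, then $y\preceq1$.*

Put $s=1+y+\dots+y^{N-1}$. If $y^N=1$, then $ys=s$ and $y=1$. If $y^N+c=1$, then $ys+c=s$ and $y+c/s=1$.

(c) *If $K\ne\{1\}$ and $A\in K$, there exists $q\in K$ with $q\not\preceq A$.*

Otherwise $qA\preceq A$, hence $q\preceq1$, for all $q$. Applying this to $q$ and $q^{-1}$ and using (a), we get $K=\{1\}$.

As in [L19], a rational function is *admissible* if it equals $P/Q$, where $P,Q$ are nonzero polynomials with coefficients in $\mathbf N$. It can be evaluated in any semifield, and the value does not depend on $P,Q$, since $P/Q=P'/Q'$ means $PQ'=P'Q$. Sums, products, quotients and composites of admissible functions are admissible. Hence an identity between admissible maps which holds over $\mathbf R_{>0}$ holds over every semifield (compare [BFZ]).

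**5.** Let $G$ be the group of real points of the split simply connected group with our Cartan matrix. We fix a pinning. It provides a maximal torus $\mathbf T$ with Lie algebra $\mathfrak t$, Borel subgroups $B^\pm=\mathbf TU^\pm$, Chevalley generators $e_i,f_i$ of the Lie algebra $\mathfrak g$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Put $x_i(a)=\exp(ae_i)$ and $y_i(a)=\exp(af_i)$. Let $U^+_{\ge0}$ (resp. $U^-_{\ge0}$) be the monoid generated by the $x_i(a)$ (resp. $y_i(a)$) with $a>0$.

The following is known, see [L94, 2.7, 2.8] and [L19, 2.3, 2.5]. There is a partition $U^-_{\ge0}=\bigsqcup_{w\in W}U_w$ such that, for every reduced word $(i_1,\dots,i_n)$ of $w$, the map
$$(a_1,\dots,a_n)\mapsto y_{i_1}(a_1)\cdots y_{i_n}(a_n)$$
is a bijection $\mathbf R_{>0}^n\to U_w$. The changes of coordinates between these charts are admissible.

Since $y_i(a)y_i(b)=y_i(a+b)$, multiplication is also admissible in these charts. By no.4, the same formulas define for any $K$ a monoid $\mathfrak U(K)=\bigsqcup_w\mathfrak U_w(K)$. For each reduced word of $w$, an element of $\mathfrak U_w(K)$ is uniquely a product $i_1^{a_1}\cdots i_n^{a_n}$ with $a_k\in K$, and we have $i^ai^b=i^{a+b}$. This is the monoid of [L19, 2.9] and [L22b, no.4]. Put $\mathcal U(K)=\mathfrak U_{w_0}(K)$.

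Given $i\in I$, an element $H\in\mathcal U(K)$ is uniquely of the form $i^zH_1$ with $z\in K$ and $H_1\in\mathfrak U_{s_iw_0}(K)$. For $a\in K$ put $T_i(a)H=i^{az}H_1$. The orbits of this action of $K$ are the half $i$-circles. For simply laced $W$, the graph $\mathcal U(K)$ so obtained is isomorphic to $\mathcal B_K$ by [L22b, no.8]. For the other types we take it as the definition of $\mathcal B_K$. From now on we work with $\mathcal U(K)$.

We have $i^cH=T_i((c+z)/z)H$. Hence:

(a) *If $u\in\mathfrak U_w(K)$ and $H\in\mathcal U(K)$, then $uH\in\mathcal U(K)$ and $d(H,uH)\le|w|$.*

Let $H\in\mathcal U(K)$ and $j\in I$. Let $\zeta_j(H)$ be the last exponent of $H$ for a reduced word ending in $j$. Let $\sigma_j(H)$ be the sum of the exponents of all the letters $j$ in $H$, for any reduced word. Both are admissible functions, independent of the word. (Over $\mathbf R_{>0}$, $\sigma_j$ is the restriction of a homomorphism $U^-\to\mathbf R$.)

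For $p:I\to K$, let $S_p$ be the automorphism $i^a\mapsto i^{p(i)a}$ of $\mathfrak U(K)$; over $\mathbf R_{>0}$ it is conjugation by an element of $\mathbf T$. It commutes with every $T_i(a)$, so it preserves $d$. It multiplies both $\zeta_j$ and $\sigma_j$ by $p(j)$.

**6.** Let $K$ be any semifield and let $H,H'\in\mathcal U(K)$. We show:

(a) *There exist $u,u',E$ in $\mathcal U(K)$ with $H=uE$ and $H'=u'E$.*

Let $i\in I$, $a=\zeta_i(H)$, $a'=\zeta_i(H')$, and put $c=aa'/(a+a')$. Then
$$a=\frac{a^2}{a+a'}+c,\qquad a'=\frac{a'^2}{a+a'}+c.$$
Hence $H=H_1i^c$ and $H'=H_1'i^c$ with $H_1,H_1'\in\mathcal U(K)$. Take a reduced word $(i_1,\dots,i_\nu)$ of $w_0$ and perform this operation for $i=i_\nu,\dots,i_1$ in succession. The common factors which are removed have a product $E=i_1^{c_1}\cdots i_\nu^{c_\nu}\in\mathcal U(K)$. This proves (a).

We now prove 2(ii). Let $J$ be independent, with $r'$ elements. Using a reduced word of $w_0$ ending with the letters of $J$, write $u=v\prod_{i\in J}i^{c_i}$ and $u'=v'\prod_{i\in J}i^{c'_i}$, where $v,v'$ are products of $\nu-r'$ generators. Using a reduced word beginning with the letters of $J$, write $E=(\prod_{i\in J}i^{b_i})E_1$. Put
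$$D=\Big(\prod_{i\in J}i^{c_i+b_i}\Big)E_1,\qquad D'=\Big(\prod_{i\in J}i^{c'_i+b_i}\Big)E_1.$$
Then $H=vD$ and $H'=v'D'$. Since the displayed factors commute, $D'$ is obtained from $D$ by applying one operator $T_i(\cdot)$ for each $i\in J$. By 5(a) we get $d(H,H')\le2(\nu-r')+r'$, as required.

**7.** Assume that $K$ is linear. We show:

(a) *$d(H,H')\le2\nu-r$ for all $H,H'\in\mathcal U(K)$.*

Consider the factorizations $H=uE$, $H'=u'E$ with $u\in\mathfrak U_w(K)$, $u'\in\mathfrak U_{w'}(K)$ and $E\in\mathcal U(K)$. They exist by 6(a). Choose one with $|w|+|w'|$ minimal.

Suppose that $|ws_i|<|w|$ and $|w's_i|<|w'|$ for some $i$. Write $u=vi^c$ and $u'=v'i^{c'}$ with $v\in\mathfrak U_{ws_i}(K)$ and $v'\in\mathfrak U_{w's_i}(K)$. By linearity and symmetry we may assume $c\preceq c'$. If $c'=c$, replace $(u,u',E)$ by $(v,v',i^cE)$. If $c'=b+c$, replace it by $(v,v'i^b,i^cE)$. In both cases $|w|+|w'|$ decreases, a contradiction.

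Thus the sets $J=\{i;|ws_i|>|w|\}$ and $J'=\{i;|w's_i|>|w'|\}$ cover $I$. Since $w$ is the shortest element of $wW_J$, we have $|w|\le\nu-\nu(J)\le\nu-\sharp J$. Likewise $|w'|\le\nu-\sharp J'$. By 5(a), $d(H,H')\le|w|+|w'|\le2\nu-r$.

**8.** In nos.8–12 we work over $\mathbf R_{>0}$, and we write $U_{>0}=U_{w_0}=\mathcal U(\mathbf R_{>0})$.

Let $V$ be a simple $G$-module with highest weight vector $v$. A *monomial vector* is a vector $X_1\cdots X_kv$, where $k\ge0$ and each $X_l$ is one of the $e_i,f_i$. Each extremal weight space of $V$ is spanned by a monomial vector: for a reduced word $(i_1,\dots,i_n)$ of $w$, a suitable $f_{i_1}^{m_1}\cdots f_{i_n}^{m_n}v$ spans the extremal weight space indexed by $w$. We shall use the following fact.

(a) *A linear combination with coefficients $>0$ of monomial vectors, not all zero, is nonzero.*

In the simply laced case, the canonical basis of $V$ contains $v$, and $e_i,f_i$ act in it by matrices with entries $\ge0$ ([L93, 22.1.7], [L94, 3.2]). So monomial vectors have coordinates $\ge0$, and (a) follows.

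In general, folding embeds $\mathfrak g$ in a simply laced Lie algebra $\tilde{\mathfrak g}$ in such a way that $e_i=\sum_{k\in O_i}\tilde e_k$ and $f_i=\sum_{k\in O_i}\tilde f_k$, where the sets $O_i$ partition the nodes of $\tilde{\mathfrak g}$. Every dominant weight of $\mathfrak g$ is the restriction of one of $\tilde{\mathfrak g}$. So $V$ is the $\mathfrak g$-submodule generated by the highest weight vector of a simple $\tilde{\mathfrak g}$-module. In the canonical basis of the latter, our monomial vectors again have coordinates $\ge0$.

(b) *If $u\in U_{>0}$, then $uv$ has a nonzero component in every extremal weight space.*

Indeed, write $u$ using a reduced word of $w_0$ which ends with a given reduced word of $w$, expand the exponentials, and apply (a).

Let $v_-$ be a monomial vector spanning the lowest weight space. Let $\eta_-$ be the linear form which equals $1$ on $v_-$ and vanishes on the other weight spaces. By (a), no monomial vector is a negative multiple of $v_-$, so $\eta_-\ge0$ on monomial vectors. Expanding exponentials again, we obtain:

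(c) *If $n^\pm\in U^\pm_{\ge0}$, $h\in\exp\mathfrak t$ and $j\in I$, then $\eta_-(n^-hf_jn^+v_-)\ge0$.*

We also use the following inclusion from [L94, 2.3]:

(d) $U^+_{\ge0}U^-_{\ge0}\subset U^-_{\ge0}\,(\exp\mathfrak t)\,U^+_{\ge0}$.

**9.** Fix $j\in I$. Let $v_j$ be a highest weight vector of the simple module with highest weight $\omega_j$. Let $\eta_j$ be the linear form which equals $1$ on $v_j$ and vanishes on the other weight spaces. For $g\in G$ put
$$F_j(g)=\eta_j(gf_jv_j)/\eta_j(gv_j)$$
whenever the denominator is nonzero, as it is on $B^-U^+$. This function depends only on $B^-g$. For $n\in U^+$ we have $nv_j=v_j$ and $nf_jv_j=f_jv_j+F_j(n)v_j$, so that $F_j(gn)=F_j(g)+F_j(n)$.

Let $\kappa$ be the Killing form and let $\rho=\sum_i\omega_i$. Define $\chi\in\mathfrak t$ by $\kappa(\chi,\cdot)=\rho$ on $\mathfrak t$. Then $\alpha_i(\chi)>0$ for all $i$. We show:

(a) *If $a\in U^+_{\ge0}$ and $u\in U^-_{\ge0}$, then $\tau\mapsto F_j(a\exp(\tau\chi)u)$ is defined and nonincreasing on $\mathbf R$.*

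We have $a\exp(\tau\chi)=\exp(\tau\chi)a_\tau$ with $a_\tau\in U^+_{\ge0}$. So the function is defined, by 8(d), and it suffices to show that its derivative at $\tau=0$ is $\le0$ for every $a$.

Write $au=n^-hn^+$ as in 8(d), and put $Y=\mathrm{Ad}(n^+u^{-1})\chi$. Then $a\exp(\tau\chi)u=n^-h\exp(\tau Y)n^+$, so
$$F_j(a\exp(\tau\chi)u)=F_j(\exp\tau Y)+F_j(n^+).$$
The derivative at $0$ is $\eta_j(Yf_jv_j)$. This is the coefficient of $e_j$ in $Y$, which equals $\kappa(Y,f_j)/\kappa(e_j,f_j)$, and $\kappa(e_j,f_j)>0$.

Take $v_-,\eta_-$ as in no.8 for the simple module with lowest weight $-\rho$. For every $N\in\mathfrak g$ we have $\kappa(\chi,N)=-\eta_-(Nv_-)$: both sides equal $\rho(N)$ for $N\in\mathfrak t$, and both vanish on root vectors. Therefore
$$\kappa(Y,f_j)=\kappa\big(\chi,\mathrm{Ad}(u(n^+)^{-1})f_j\big)=-\eta_-\big(u(n^+)^{-1}f_jn^+u^{-1}v_-\big).$$
Now $u^{-1}v_-=v_-$ because $u\in U^-$, and $\eta_-\circ a=\eta_-$ because $a\in U^+$. Since $au(n^+)^{-1}=n^-h$, we get
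$$\kappa(Y,f_j)=-\eta_-(n^-hf_jn^+v_-).$$
This is $\le0$ by 8(c), and (a) is proved.

**10.** For $w\in W$ let $\dot w\in G$ be a representative of $w$. For $u\in U_{>0}$ put
$$\theta_{j,w}(u)=F_j(\dot w^{-1}u).$$
This is the ratio of the components of $uf_jv_j$ and $uv_j$ in the one-dimensional weight space of weight $w\omega_j$. It is defined by 8(b), and as a function of $w$ it depends only on $w\omega_j$. We have

(a) $\theta_{j,s_j}(u)=1/\sigma_j(u)$,

(b) $\theta_{j,w_0}(u)=1/\zeta_j(u)$.

For (a), the components of $uf_jv_j$ and $uv_j$ of weight $\omega_j-\alpha_j$ are $f_jv_j$ and $\sigma_j(u)f_jv_j$.

For (b), write $u=u'y_j(c)$ with $c=\zeta_j(u)$ and $u'\in U_{w_0s_j}$. Then $uv_j=u'v_j+cu'f_jv_j$ and $uf_jv_j=u'f_jv_j$. Since $y_i(a)\in B^+\dot s_iB^+$ for $a\ne0$, we have $u'\in B^+\dot w_0\dot s_jB^+$. So all weights occurring in $u'v_j$ are $\ge w_0s_j\omega_j$, and the lowest weight $w_0\omega_j$ does not occur. This gives (b).

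**11.** Let $w\in W$ and $i\in I$ be such that $w'=s_iw$ is longer than $w$. We show:

(a) *For $u\in U_{>0}$ and $t>0$ we have*
$$\theta_{j,w}(y_i(t)u)=\theta_{j,w}(u)\le\theta_{j,w'}(y_i(t)u)\le\theta_{j,w'}(u).$$

The equality holds because $\dot w^{-1}y_i(t)\dot w\in U^-$. For $s>0$, a computation in $SL_2$ gives $x_i(s)=y_i(1/s)\,n\,y_i(1/s)$, where $n$ represents $s_i$. Hence

(b) $B^-\dot w^{-1}x_i(s)=B^-\dot w'^{-1}y_i(1/s)$.

Let $\mathcal F$ be the closure of $\{B^-a;a\in U^+_{\ge0}\}$ in $B^-\backslash G$. It is stable under right multiplication by $U^+_{\ge0}$. Letting $s\to\infty$ in (b) and using induction on length, we see that $B^-\dot z^{-1}\in\mathcal F$ for every $z\in W$. So the points in (b) lie in $\mathcal F$.

For $s\ge0$ put $\psi(s)=F_j(\dot w^{-1}x_i(s)u)$. We have $\psi(0)=\theta_{j,w}(u)$. By (b), $\psi(s)=\theta_{j,w'}(y_i(1/s)u)$ for $s>0$. Thus $\psi$ is defined and continuous on $[0,\infty)$, and it tends to $\theta_{j,w'}(u)$ at $\infty$.

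Let $s>0$, $\tau\ge0$ and $g=\dot w^{-1}x_i(s)$. Then
$$B^-g\exp(\tau\chi)=B^-\dot w^{-1}x_i(e^{-\tau\alpha_i(\chi)}s).$$
In particular $F_j(g\exp(\tau\chi)u)$ and $F_j(gu)$ are both defined. The point $B^-g$ is a limit of points $B^-a$ with $a\in U^+_{\ge0}$, so 9(a) and continuity give $F_j(g\exp(\tau\chi)u)\le F_j(gu)$. That is, $\psi(e^{-\tau\alpha_i(\chi)}s)\le\psi(s)$. Hence $\psi$ is nondecreasing, and $\psi(0)\le\psi(1/t)\le\psi(\infty)$. This proves (a).

(c) *If $z\in W$ and $z\omega_j\ne\omega_j$, then $\theta_{j,z}(u)\ge1/\sigma_j(u)$ for all $u\in U_{>0}$.*

We may replace $z$ by the shortest element of $zW_{I-\{j\}}$, whose reduced words end in $j$. Then $z$ is obtained from $s_j$ by successive left multiplications by simple reflections, each of which increases the length. By (a), $\theta_{j,z}(u)\ge\theta_{j,s_j}(u)$, and we conclude by 10(a).

**Theorem 12.** *Let $u_0,\dots,u_m$ be elements of $U_{>0}$ such that $u_k=y_{i_k}(t_k)u_{k-1}$, with $i_k\in I$ and $t_k\in\mathbf R$. Let $J_+,J_-$ be subsets of $I$ such that*
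$$\zeta_j(u_m)>\sigma_j(u_0)\ \ (j\in J_+),\qquad\zeta_j(u_0)>\sigma_j(u_m)\ \ (j\in J_-).$$

*(i) The sequence of those $i_k$ for which $t_k>0$ has a subsequence $l_1,\dots,l_n$ with $s_{l_1}\cdots s_{l_n}\in W_{I-J_+}w_0$.*

*(ii) At least $\nu-\nu(I-J_+)$ of the $t_k$ are $>0$, and at least $\nu-\nu(I-J_-)$ of them are $<0$.*

We define elements $z_m,z_{m-1},\dots,z_0$ of $W$. Put $z_m=w_0$. If $t_k>0$ and $|s_{i_k}z_k|<|z_k|$, put $z_{k-1}=s_{i_k}z_k$. Otherwise put $z_{k-1}=z_k$. This sequence does not depend on $j$. We claim that for all $j$ and $k$,

(a) $\theta_{j,z_{k-1}}(u_{k-1})\le\theta_{j,z_k}(u_k)$.

This is clear if $t_k=0$. Otherwise there are three cases.

If $|s_{i_k}z_k|>|z_k|$, the two sides are equal, by the equality in 11(a).

If $|s_{i_k}z_k|<|z_k|$ and $t_k>0$, use the first inequality of 11(a) with $w'=z_k$, $u=u_{k-1}$, $t=t_k$.

If $|s_{i_k}z_k|<|z_k|$ and $t_k<0$, use the second inequality of 11(a) with $w'=z_k$, $u=u_k$, $t=-t_k$.

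This proves (a). For $j\in J_+$ we deduce from (a) and 10(b) that
$$\theta_{j,z_0}(u_0)\le1/\zeta_j(u_m)<1/\sigma_j(u_0).$$
By 11(c), $z_0\omega_j=\omega_j$ for all $j\in J_+$. Hence $z_0\in W_{I-J_+}$. By construction $z_0=s_{l_1}\cdots s_{l_n}w_0$ for a subsequence of the required kind, and (i) follows.

Every element of $W_{I-J_+}w_0$ has length $\ge\nu-\nu(I-J_+)$. This gives the first half of (ii). The second half is the first one applied to the reversed path. The theorem is proved.

**13.** The following Newton polytope argument carries real inequalities over to all semifields.

(a) *Let $\Phi$ be an admissible function of $n$ variables with $\Phi\ge1$ on $\mathbf R_{>0}^n$. There is an integer $C\ge1$ such that $1\preceq C\Phi(x)$ for every semifield $K$ and every $x\in K^n$.*

Here $C\Phi(x)$ denotes a sum of $C$ terms equal to $\Phi(x)$. Write $\Phi=P/Q$ as in no.4, and let $x^\beta$ be a monomial occurring in $Q$. Then $\beta$ lies in the convex hull of the exponents occurring in $P$. Otherwise some $\lambda\in\mathbf R^n$ would satisfy $\lambda\cdot\beta>\lambda\cdot\gamma$ for all these exponents $\gamma$, and $\Phi(t^{\lambda_1},\dots,t^{\lambda_n})$ would tend to $0$ as $t\to\infty$.

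The convex combination can be taken with rational coefficients. So $N\beta=\gamma_1+\dots+\gamma_N$ for some $N\ge1$ and some exponents $\gamma_l$ occurring in $P$. For $x\in K^n$ we have $x^{\gamma_l}\preceq P(x)$, hence $(x^\beta/P(x))^N\preceq1$. By 4(b), $x^\beta\preceq P(x)$. Summing over the monomials of $Q$, with multiplicities, gives $Q(x)\preceq CP(x)$, where $C$ is the sum of the coefficients of $Q$. This proves (a).

**14.** Let $J_+,J_-$ be disjoint subsets of $I$, not both empty. For $H,H'\in\mathcal U(K)$ put
$$\Phi(H,H')=\sum_{j\in J_+}\frac{\sigma_j(H)}{\zeta_j(H')}+\sum_{j\in J_-}\frac{\sigma_j(H')}{\zeta_j(H)}.$$
We say that $H$ is joined to $H'$ by a path of type $(i_1,\dots,i_m)$ if $H'=T_{i_m}(c_m)\cdots T_{i_1}(c_1)H$ for some $c_k\in K$. Over $\mathbf R_{>0}$, each step of such a path is left multiplication by some $y_{i_k}(t_k)$ with $t_k\in\mathbf R$.

Call a type *forbidden* for $(J_+,J_-)$ if no real path of that type satisfies the strict inequalities assumed in Theorem 12. By 12(ii):

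(a) *Every type of length $m<2\nu-\nu(I-J_+)-\nu(I-J_-)$ is forbidden.*

For a fixed type, $\Phi(H,H')$ is an admissible function of $c_1,\dots,c_m$ and of the coordinates of $H$. If the type is forbidden, then at every point over $\mathbf R_{>0}$ one of the summands of $\Phi$ is $\ge1$. From 13(a) we obtain:

(b) *For a forbidden type there is an integer $C\ge1$ such that, over any semifield, $1\preceq C\Phi(H,H')$ whenever $H$ is joined to $H'$ by a path of that type.*

We now prove 2(iii). Choose a partition $I=J_+\sqcup J_-$ into independent sets. Then $\nu(I-J_+)+\nu(I-J_-)=r$. So the finitely many types of length $<2\nu-r$ are all forbidden. Let $C$ be the largest of the corresponding integers in (b).

Given $H\in\mathcal U(K)$, put $A=\sum_{j\in I}\sigma_j(H)/\zeta_j(H)$. By 4(c) there is $q\in K$ with $q\not\preceq CA$. Define $p:I\to K$ to be $q$ on $J_+$ and $q^{-1}$ on $J_-$. Then $\Phi(H,S_pH)=q^{-1}A$. If we had $d(H,S_pH)<2\nu-r$, then (b) would give $q\preceq CA$, a contradiction.

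This proves 2(iii). Together with 7(a) it gives 2(i), and the proof of Theorem 2 is complete.

In case 1(i) the same method computes certain distances exactly. We keep semifield notation, so that $1$ is the neutral element of the ordered group and $a+b$ is the $\preceq$-larger of $a,b$. Since $\{1\}$ is now a subsemifield, there is an element $\mathbf H\in\mathcal U(K)$ all of whose exponents are $1$, for every reduced word. It is the element denoted by $\mathbf H$ in [L22b, no.9].

**Theorem 15.** *Let $K$ be as in 1(i) and let $p:I\to K$. Put $J_+=\{j;1\prec p(j)\}$ and $J_-=\{j;p(j)\prec1\}$. Then*
$$d(\mathbf H,S_p\mathbf H)=2\nu-\nu(I-J_+)-\nu(I-J_-).$$
*In particular, this distance equals the diameter when $J_+,J_-$ are independent and cover $I$.*

We may assume that $J_+\cup J_-\ne\emptyset$. We have $\sigma_j(\mathbf H)=\zeta_j(\mathbf H)=1$. So for every integer $C\ge1$,
$$C\Phi(\mathbf H,S_p\mathbf H)=\sum_{j\in J_+}p(j)^{-1}+\sum_{j\in J_-}p(j)\prec1.$$
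By 14(b):

(a) *$\mathbf H$ is not joined to $S_p\mathbf H$ by a path whose type is forbidden for $(J_+,J_-)$.*

With 14(a), this gives the inequality $\ge$.

For the opposite inequality, suppose first that $J_-=\emptyset$. Then $p(j)+1=p(j)$, so $(S_p\mathbf H)j^1=S_p\mathbf H$ for all $j$. It follows that $S_p\mathbf H=(S_p\mathbf H)\mathbf H$. Using a reduced word of $w_0$ which ends with one of the longest element of $W_{I-J_+}$, write $S_p\mathbf H=uu'$. Here $u$ is a product of $\nu-\nu(I-J_+)$ generators, and $u'$ is a product of generators of the form $j^1$. Since $j^1\mathbf H=\mathbf H$, we get $S_p\mathbf H=u\mathbf H$. By 5(a), $d(\mathbf H,S_p\mathbf H)\le\nu-\nu(I-J_+)$.

In general put $p'=p+1$ and $p''=p^{-1}+1$, so that $p=p'/p''$. Both functions are $\succeq1$, and they differ from $1$ exactly on $J_+$ and on $J_-$ respectively. We have
$$d(\mathbf H,S_p\mathbf H)=d(S_{p''}\mathbf H,S_{p'}\mathbf H)\le d(S_{p''}\mathbf H,\mathbf H)+d(\mathbf H,S_{p'}\mathbf H).$$
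The previous case applies to both terms, and the theorem follows.

**16.** Let $W$ be of type $A_2$, with $I=\{1,2\}$, so that $2\nu-r=4$ and $2\nu-r'=5$. Let $\mathbf Z$ be as in 1(i). We show:

(a) *For the product semifield $K=\mathbf Z\times\mathbf Z$, the diameter of $\mathcal B_K$ is $5$.*

Take $J_+=\{1\}$ and $J_-=\{2\}$, and consider a real path with four steps satisfying the inequalities of Theorem 12. By 12(ii), two of the $t_k$ are positive and two are negative. Since $W_{\{2\}}w_0=\{w_0,s_1s_2\}$, 12(i) shows that the positive steps have letters $1,2$, in this order. Applied to the reversed path, 12(i) shows the same for the negative steps. So the first letter of the path is $1$.

Hence the type $(2,1,2,1)$ is forbidden for $(\{1\},\{2\})$. By symmetry, $(1,2,1,2)$ is forbidden for $(\{2\},\{1\})$.

Define $p:I\to\mathbf Z\times\mathbf Z$ by $p(1)=(1,-1)$ and $p(2)=(-1,1)$, the entries being ordinary integers. The two projections of $p$ to $\mathbf Z$ give, in the notation of Theorem 15, the two pairs $(J_+,J_-)$ just considered. Suppose that $d(\mathbf H,S_p\mathbf H)\le4$ in $\mathcal U(K)$. After merging consecutive steps with the same letter and inserting trivial steps, we get a path of type $(1,2,1,2)$ or $(2,1,2,1)$. One of its two projections to $\mathcal U(\mathbf Z)$ contradicts 15(a). Together with 2(ii), this proves (a).

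**17.** For $K=\mathbf R_{>0}$, identify $u\in U_{>0}$ with the totally positive flag $B^+u\in B^+\backslash G$. Two such flags are in relative position $s_i$ exactly when $u'u^{-1}$ lies in $U^-\cap B^+\dot s_iB^+=\{y_i(t);t\ne0\}$. Exchanging $u,u'$ if necessary so that $t>0$, we see from no.5 that this means that they are distinct points of one half $i$-circle.

For $G=SL_n(\mathbf R)$, Theorem 2 therefore has the following meaning. One can pass from any totally positive complete flag in $\mathbf R^n$ to any other in at most $(n-1)^2$ moves, each of which changes a single subspace and preserves total positivity. For every initial flag there is a final flag which requires this number of moves.

## References

[BFZ] A. Berenstein, S. Fomin and A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996), 49–149.

[BK] A. Berenstein and D. Kazhdan, *Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases*, arXiv:math/0601391.

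[BZ] A. Berenstein and A. Zelevinsky, *Total positivity in Schubert varieties*, Comment. Math. Helv. 72 (1997), 128–166.

[F] T. Fritz, *Abstract Vergleichsstellensätze for preordered semifields and semirings I*, arXiv:2003.13835.

[KN] Y. Kanakubo and T. Nakashima, *Half potential on geometric crystals and connectedness of cellular crystals*, arXiv:1910.06182.

[L93] G. Lusztig, *Introduction to quantum groups*, Progr. Math. 110, Birkhäuser, 1993.

[L94] G. Lusztig, *Total positivity in reductive groups*, in: Lie theory and geometry, Progr. Math. 123, Birkhäuser, 1994, 531–568.

[L97] G. Lusztig, *Total positivity and canonical bases*, in: Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 281–295.

[L19] G. Lusztig, *Total positivity in reductive groups, II*, Bull. Inst. Math. Acad. Sin. (N.S.) 14 (2019), 403–459.

[L22a] G. Lusztig, *The quantum group $\dot U$ and flag manifolds over the semifield $\mathbf Z$*, Bull. Inst. Math. Acad. Sin. (N.S.) 18 (2023), 235–267; arXiv:2209.02433.

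[L22b] G. Lusztig, *Half circles on flag manifolds over a semifield*, arXiv:2212.09959.
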